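# A lower bound on the echoing period of scalar field collapse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the echoing period $\Delta$ of a discretely self-similar, spherically symmetric scalar field spacetime exceeds a universal positive constant, provided the solution has a regular center and is smooth on the past light cone of the singularity. We do not assume that the fields are weak or close to Choptuik's solution, and any number of scalar fields is allowed. We also find the law that governs short periods. As $\Delta\to0$, the mean of $2m/(r-2m)$ on the light cone is at most $(1+o(1))/(2\ln(1/\Delta))$, and the same bound holds for the Hölder exponent of the field gradient there. A family of complex fields attains both bounds.

## I. Introduction

At the threshold of black hole formation, a spherical massless scalar field repeats its evolution on scales that shrink by a factor $e^{\Delta}$, with $\Delta\approx3.44$ [1]. Price and Pullin [2] asked why this number is of order unity. They approximated the solution by flat spacetime waves in two regions and argued that nonlinear matching fixes the period. Their heuristic match gave $\Delta\sim3.6$.

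The period of Choptuik's own solution is now known very accurately. It has been computed as a nonlinear eigenvalue [3,4], and Reiterer and Trubowitz [5] gave a computer-assisted existence proof that fixes it to about 80 digits. There are also approximate analytic treatments, based on perturbations of the Roberts solution [6] and on an expansion in large spacetime dimension [7].

These works leave open which periods the equations allow. The existence proof concerns one solution and does not exclude others. Flat spacetime waves can echo with any period. Cicortas and Kehle [8] have shown that, *outside* the past light cone of the singularity, the nonlinear equations also have smooth solutions that echo on the cone with any prescribed period. Christodoulou's extension principle [9] implies that a smooth interior must contain strong fields, but it does not restrict $\Delta$. We know of no earlier bound on the period that holds for all smooth echoing solutions.

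Here we prove such a bound, from below. The mechanism is a conflict between the center and the light cone. Rapid oscillations that reach a regular center must redshift it, and this limits the mass on the light cone. If that mass is small and the field is smooth, too little radiation falls inward to account for it. The mass must then sit in a core more compact than the field equations permit.

Section II gives the equations, the precise results and some general bounds. Section III treats short periods region by region and contains the proofs. Section IV discusses what remains open.

## II. Basic equations and echoing solutions

We consider $n\ge1$ real massless fields, collected in a vector $\phi$, with
$$R_{\mu\nu}=2\,\partial_\mu\phi\cdot\partial_\nu\phi,\qquad \Box\phi=0 .$$
We use a Bondi metric and self-similar coordinates $\tau,z$:
$$ds^2=-4\Gamma\,du\,(G\,du+dr)+r^2d\Omega^2,\qquad u=-e^{-\tau},\quad r=ze^{-\tau}.$$
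Outgoing light rays have constant $\tau$. Ingoing rays obey $dz/d\tau=z-G$, and the derivative along them is $D=\partial_\tau+(z-G)\partial_z$. With $m$ the mass function, define
$$N=\frac{\Gamma}{G}=\frac1{1-2m/r},\qquad A=N-1,\qquad M=z\,\frac{2m}{r},$$
$$\theta=z\phi_z,\qquad h=\phi+\theta=(z\phi)_z,\qquad \Xi=G\zeta=-zD\phi .$$
Thus $N$ is the function $a^2$ of Ref. [2], while $\theta$ and $\zeta$ measure ingoing and outgoing radiation. In Christodoulou's formulation [10] the field equations are
$$z\Gamma_z=\Gamma|\theta|^2,\qquad zG_z=AG,\qquad Dh=G_z\theta. \tag{1}$$
Differentiating the definitions and using (1) gives
$$M_z=\frac{|\theta|^2}{N},\quad zN_z=N(|\theta|^2-A),\quad D\theta=G_z\theta+\frac{\Xi}{z},\quad \Xi_z=-\frac{G\theta}{z}. \tag{2}$$
The remaining Einstein equation has the two equivalent forms
$$DM=M-\frac{|\Xi|^2}{\Gamma},\qquad D\ln N=\frac Gz\,(A-|\zeta|^2). \tag{3}$$
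It follows from the others, because $R=DM-M+|\Xi|^2/\Gamma$ vanishes at $z=0$ and satisfies $zR_z=-|\theta|^2R$.

By an *echoing solution of period* $\Delta$ we mean a solution on $\tau\in\mathbb R$, $0\le z\le1$ with the following properties.

1. The functions $\Gamma$, $G$ and $\phi$ have period $\Delta$ in $\tau$.
2. They are $C^1$ on $0\le z\le1$, and $\phi$ is $C^2$ for $z<1$. Both $\Gamma$ and $G$ are positive.
3. $G(\tau,1)=1$, and every ingoing ray in $z<1$ reaches $z=0$ in finite time.

The last condition says that $z=1$ is the past light cone of the singular point, with $u$ normalized so that $r=-u$ on it. Positivity excludes trapped spheres, as do the coordinates of Refs. [1,2]. The functions $\Gamma$, $G$, $M$ are nondecreasing in $z$, and $N\ge1$, $G\le1$, $0\le M\le z$.

A subscript $H$ denotes the value at $z=1$. Equations along ingoing rays hold there too, by continuity of their integrated forms. We write $\langle\cdot\rangle$ for the average over a period at fixed $z$, and $\|q\|=\langle|q|^2\rangle^{1/2}$. On the cone $\zeta_H=-\phi_H'$, and averaging (3) gives
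$$k^2\equiv\langle A_H\rangle=\|\zeta_H\|^2. \tag{4}$$
This invariant is the $\kappa$ of Ref. [8]. If $k=0$, then $M\equiv0$ and spacetime is flat, so we assume $k>0$.

We say that the solution has *regularity* $\alpha$ if
$$|h(\tau,z)-h_H(\tau)|\le\text{const}\,(1-z)^\alpha .$$
This holds if $\phi$ is $C^{1,\alpha}$ up to the cone, and it holds with $\alpha=1$ if $\phi$ is $C^2$. Put $\Lambda=\ln(1/\Delta)$. There are constants $\Delta_0>0$ and $C$, independent of the solution and of $n$, for which the following hold.

**Theorem 1.** *Every nonflat echoing solution with $\Delta<\Delta_0$ satisfies*
$$k^2\le\frac1{2\Lambda}\left(1+C\,\frac{\ln\Lambda}{\Lambda}\right).$$

**Theorem 2.** *No nonflat echoing solution with $\Delta<\Delta_0$ has regularity $\alpha>k^2/(1-k^2)$. In particular, every nonflat echoing solution that is $C^2$ up to the light cone has $\Delta\ge\Delta_0$.*

**Theorem 3.** *For $n=2$ and every sufficiently small $\Delta$, there is an echoing solution with $k^2=(1+o(1))/(2\Lambda)$ and regularity $\alpha=k^2/(1-k^2)$.*

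The exponent $k^2/(1-k^2)$ is familiar from Christodoulou's continuously self-similar solutions [11]. Together the theorems show that the best regularity possible at period $\Delta$ is asymptotic to $1/(2\Lambda)$.

The proofs start from three general bounds. From now on $\Delta\le1/4$, the letters $c,C$ denote positive universal constants, and $o(1)$ is uniform as $\Delta\to0$.

*The mass on the cone.* Along a ray in $z<1$, the value of $z$ decreases over every full period. Otherwise periodicity and uniqueness would keep the ray at or above its earlier positions forever, and it would never reach the center. Near the cone, $d\ln(1-z)/d\tau$ tends to $1-A_H$. Hence $k\le1$.

Let $\epsilon=\max M_H$. Equation (3) gives $M_H'\le M_H$, and (4) gives $\min M_H\le k^2/(1+k^2)\le1/2$. Therefore
$$e^{-\Delta}\epsilon\le M_H\le\epsilon\le\tfrac23,\qquad \Gamma\le N_H\le3,\qquad \tfrac13k^2\le\epsilon\le2k^2. \tag{5}$$

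*The redshift.* Equations (2) and (3) give $N_\tau=\Gamma_z-\Gamma|\zeta|^2/z-zN_z$. Differentiating $\ln G=-\int_z^1A\,dy/y$, we find
$$\partial_\tau\ln G\ge A_H-A-\frac{N_H-\Gamma}{z}.$$
Since $GA\le\Gamma$, it follows that
$$\partial_\tau\ln G\ge-\frac3G-\frac3z,\qquad D\ln G\ge-\frac3z. \tag{6}$$

Follow the ray through $(\tau,z)$ backward for one period. Its radial coordinate stays above $ze^{-\Delta}$. That coordinate decreases over the period, so $G$ exceeds it at some point of the segment. Integrating the second inequality in (6) from that point gives
$$G(\tau,z)\ge\tfrac34\,z\,e^{-4\Delta/z},\qquad 0<z\le1. \tag{7}$$
For $z\ge\Delta$ we thus have $G\ge cz$ and $\partial_\tau\ln G\ge-C/z$. By periodicity,
$$|G(\tau,z)-G(0,z)|\le\frac{C\Delta}{z}\,G(\tau,z),\qquad z\ge\Delta. \tag{8}$$

*The radiation.* Since $(\Gamma^2)_z=2\Gamma^2|\theta|^2/z$ and $G\le\Gamma\le3$,
$$\int_0^1|G\theta|^2\frac{dz}{z}\le\frac92,\qquad |\Xi-\zeta_H|\le C\sqrt{\ln(1/z)}. \tag{9}$$
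The second bound follows from the first, the equation for $\Xi_z$ and the Schwarz inequality.

## III. Solutions with short period

### A. Wave zone $z\gg\Delta$

We first prove Theorem 1. Average the mass equation in (3) and use $(G-z)M_z\le z\Gamma_z$. This gives
$$\Big\langle\frac{|\Xi|^2}{\Gamma}\Big\rangle\le z\langle\Gamma\rangle_z+\langle M\rangle. \tag{10}$$
Fix $z_0\in[\Delta,1)$ and put
$$\ell=\ln(z/z_0),\qquad L=\ln(1/z_0),\qquad w=\sqrt{1+\ell},\qquad \lambda=\frac1{\sqrt2\,kw}.$$
In (10) use the inequality $|\Xi|^2/\Gamma\ge2\lambda\,\Xi\cdot\zeta_H-\lambda^2|\zeta_H|^2\Gamma$. Then multiply by $w/z$ and integrate over $[z_0,1]$.

The weights are chosen so that $w\lambda^2/z=w_z/k^2$. Define $P(\tau)=\int_{z_0}^1w_z\Gamma\,dz$. An integration by parts and $\langle N_H\rangle=1+k^2$ then give
$$\frac{\sqrt2}{k}\int_{z_0}^1\langle\Xi\cdot\zeta_H\rangle\frac{dz}z\le w(1)(1+k^2)+\left[\frac{\langle|\zeta_H|^2P\rangle}{k^2}-\langle P\rangle\right]+w(1)\,\epsilon\ln\frac e\epsilon. \tag{11}$$
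For the last term we used $M\le\min(z,\epsilon)$.

By (4), the bracket is at most $\max P-\min P$. Since $\Gamma=(zG)_z$,
$$P=\Big[\frac{G}{2w}\Big]_{z_0}^1-\int_{z_0}^1zw_{zz}G\,dz,\qquad |zw_{zz}|\le\frac1z .$$
By (8), the bracket is therefore at most $C\Delta/z_0$.

For the left side of (11), the equation for $\Xi_z$ gives
$$\int_{z_0}^1\Xi\,\frac{dz}{z}=L\zeta_H+K,\qquad K(\tau)=\int_{z_0}^1\ell\,G\phi_z\,dz .$$
We show that $K$ is almost uncorrelated with $\zeta_H$. Let $K_0$ be the same integral with $G$ replaced by $G_0(z)=G(0,z)$. By (8), (9) and the Schwarz inequality, $|K-K_0|\le C\Delta/z_0$. Integrating by parts and then differentiating in $\tau$,
$$K_0'=-L\zeta_H-\int_{z_0}^1(\ell G_0)_z\,\phi_\tau\,dz .$$

Here $0\le(\ell G_0)_z\le(1+3\ell)/z$. Also $z\phi_\tau=(G-z)\theta-\Xi$, and $|G-z|\le CG$ by (7). Hence
$$|\phi_\tau|\le\frac Cz\left(|G\theta|+|\zeta_H|+\sqrt L\right).$$
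Another use of (9) gives $\|K_0'\|\le C\sqrt{1+L}/z_0$.

The function $\zeta_H$ has zero mean, and Wirtinger's inequality says that $\|K_0-\langle K_0\rangle\|\le(\Delta/2\pi)\|K_0'\|$. Thus
$$|\langle\zeta_H\cdot K\rangle|\le Ck\sqrt{1+L}\;\Delta/z_0 .$$
Substituting into (11) and using (5), we arrive at
$$\sqrt2\,kL\le\sqrt{1+L}\left[1+Ck^2\ln\frac e{k^2}+C\frac{\Delta}{z_0}\right]. \tag{12}$$

Now take $z_0=\Delta\Lambda$, so that $L=\Lambda-\ln\Lambda$. The bracket in (12) is bounded, so $k^2\le C/\Lambda$. Using this bound inside the bracket shows that it equals $1+O(\ln\Lambda/\Lambda)$. Squaring (12) proves Theorem 1.

### B. Light cone region $z\ge1/2$

In this subsection and the next two we prove Theorem 2. Suppose that $\Delta$ is small and that the solution has regularity $\alpha>k^2/(1-k^2)$. By Theorem 1 and (5), $\epsilon=o(1)$.

Put $z_*=11\epsilon/10$. For $z\ge z_*$, the bound $M\le\epsilon$ gives $A\le\epsilon/(z-\epsilon)$, and therefore
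$$N\le11,\qquad G_z\le\frac{11\epsilon}{z^2},\qquad 1-\frac\epsilon z\le G\le1. \tag{13}$$
For small $\epsilon$ it follows that $G-z\ge1/12$ on $[z_*,1/2]$, and that $G-z\ge(1-z)/2$ on $[1/2,1]$.

On the cone, $h_H'=A_H(h_H-\phi_H)$ with $A_H>0$. For any constant vector $v$, evaluating this equation at a maximum of $|h_H-v|$ shows that
$$\max|h_H-v|\le\max|\phi_H-v| .$$
The closed curve $\phi_H$ has length at most $k\Delta$, hence diameter at most $k\Delta/2$. Add a constant to $\phi$ so that $h_H(0)=0$, and let $f=\max|\phi_H|>0$. The choices $v=\phi_H(\tau)$ and $v=0$ give
$$f\le k\Delta/2,\qquad |\theta_H|\le2f,\qquad |h_H|\le C\epsilon f. \tag{14}$$
The last bound comes from integrating $h_H'=A_H\theta_H$ over one period. Note that $f^2\le\epsilon$.

For $z\ge1/2$, let $\Theta(z)$ be the supremum of $|\theta(\tau,y)|$ over all $\tau$ and all $y\ge z$. The difference $d=h-h_H$ satisfies
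$$Dd-G_zd=-G_z(\phi-\phi_H)+(G_z-A_H)\theta_H. \tag{15}$$
We have $|\phi-\phi_H|\le2(1-z)\Theta$. Since $zG_{zz}=\Gamma_z-2G_z$, we also have $|G_z-A_H|\le C(1-z)(\Theta^2+\epsilon)$. The right side of (15) is therefore bounded by $C(1-z)B$, where
$$B=\epsilon\Theta+f(\Theta^2+\epsilon).$$

Integrate (15) along the ray through $(\tau,z)$, starting a time $T$ earlier. As $T\to\infty$ the starting point approaches the cone, with $1-z=e^{-(1-k^2+o(1))T}$. The integrating factor is $e^{(k^2+o(1))T}$. The contribution of the starting point tends to zero because $\alpha(1-k^2)>k^2$. This is the only use of the regularity assumption.

In the source integral, $1-z$ decays toward the past at a rate of at least $1/2$, while the integrating factor grows at a rate of at most $C\epsilon$. Hence $|d|\le C(1-z)B$.

Since $z\phi=\phi_H-\int_z^1h\,dy$, this implies $\Theta\le4f+CB$. If $\Theta\le6f$, the right side is at most $5f$ for small $\epsilon$. The function $\Theta$ is continuous and $\Theta(1)\le2f$, so $\Theta\le5f$ throughout. Then $B\le C\epsilon f$, and
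$$|h|\le C\epsilon f,\qquad z\ge1/2. \tag{16}$$

### C. Nearly vacuum region $z\ge z_*$

We continue the estimate inward in the mean square. On $[z_*,1/2]$ define $E^2=\langle(G-z)|h|^2\rangle$, which is comparable to $\|h\|^2$. Averaging $D|h|^2=2G_z\,h\cdot\theta$ gives
$$-(E^2)_z=\langle(1+G_z)|h|^2\rangle-2\langle G_z\,h\cdot\phi\rangle .$$
Let $Z(z)=\|\phi_H\|+\int_z^1\|h\|\,dy$, so that $\|\phi\|\le Z/z$. The integral of $1+\epsilon/z^2$ over $[z_*,1/2]$ is bounded. Thus (13), (16) and Gronwall's inequality yield
$$\|h(z)\|\le C\epsilon f+C\int_z^{1/2}\frac{\epsilon}{y^3}\,Z\,dy. \tag{17}$$

Put $p=\|\phi_H\|+\epsilon f$. Integrating (17) in $z$ gives $Z\le Cp+C\int_z^{1/2}\epsilon y^{-2}Z\,dy$, and hence $Z\le Cp$. Then (17) gives $\|h\|\le C\epsilon f+C\epsilon p/z^2$. Since $z\theta+\phi_H=zh+\int_z^1h\,dy$, we obtain on all of $[z_*,1]$
$$\|z\theta+\phi_H\|\le C\eta(z),\qquad \|\theta\|\le\frac{Cp}{z},\qquad\text{where}\quad \eta(z)=\epsilon f+\frac{\epsilon p}{z}. \tag{18}$$
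The field here is thus approximately the outgoing flat spacetime wave $\phi_H(\tau)/z$.

Next we use the regular center to show that this wave is weak. Let $\chi=\int_0^zy\theta\,dy$. The equation for $D\theta$ can be written
$$\theta_\tau+[(z-G)\theta]_z=\theta+\Xi/z .$$
Multiply it by $z$, integrate from the center, and use $z\Xi_z=-G\theta$. The result is
$$\chi_\tau-2\chi=z(G-z)\theta+z\Xi. \tag{19}$$

Insert (13), (18) and $\Xi=\zeta_H+\int_z^1G\theta\,dy/y$. The right side of (19) becomes $z\zeta_H-2(1-z)\phi_H$, up to an error of norm at most $C\eta(z)$. Take the scalar product with $\phi_H$ and average, using
$$\langle\zeta_H\cdot\phi_H\rangle=0,\qquad \langle\chi_\tau\cdot\phi_H\rangle=\langle\chi\cdot\zeta_H\rangle .$$
For $z\le1/2$ we get
$$\|\phi_H\|^2\le3k\|\chi\|+C\eta(z)\|\phi_H\| .$$
Choose $z=Q\epsilon$ with $Q\ge2$, so that $\eta\le2\epsilon f+\|\phi_H\|/Q$. Fixing $Q$ as a large universal constant, we conclude that
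$$\|\phi_H\|^2\le Ck\|\chi\|+C\epsilon^2f^2. \tag{20}$$

To bound $\chi$, use $M_z=|\theta|^2/N$ and the Schwarz inequality, which give $|\chi|^2\le\epsilon\int_0^zy^2N\,dy$. Since $N=1+y(\ln G)_y$, an integration by parts and (7) give
$$\int_0^zy^2N\,dy\le\frac{z^3}3+3\int_0^zy^2\ln\frac1G\,dy\le Cz^2\Big(z\ln\frac1z+\Delta\Big).$$
At $z=Q\epsilon$ this shows that $\|\chi\|=o(\epsilon^{3/2})$. Then (5), (14) and (20) give $p=o(\epsilon)$.

By (18), the mass outside $z_*$ satisfies
$$\langle M_H-M(z_*)\rangle\le\int_{z_*}^1\|\theta\|^2dz\le \frac{Cp^2}{\epsilon}=o(\epsilon).$$
In view of (5), almost all of the mass lies inside $z_*$. Because $1\le N\le11$ at $z_*$, this means
$$\langle\,11-N(z_*)\,\rangle=o(1). \tag{21}$$

### D. Core $z\le z_*$

It remains to show that so compact a core cannot exist. The strategy of carrying a weak radiation field inward to the Schwarzschild radius comes from Christodoulou [12]. The inequality below is a time-averaged analogue of the static bounds of Buchdahl and Andréasson [13].

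For any function $F(N)$, equations (1)–(3) give
$$\begin{aligned}
D|\theta|^2-G_z|\theta|^2&=(G/z)\,(A|\theta|^2+2\theta\cdot\zeta),\\
-(G|\zeta|^2)_z&=(G/z)\,(A|\zeta|^2+2\theta\cdot\zeta),\\
DF-GF_z-2G_zF&=(G/z)\,\big[-NF'(|\theta|^2+|\zeta|^2)+2A(NF'-F)\big].
\end{aligned}$$
Choose $F=N-3-3\ln N$ and add the three lines:
$$(\partial_\tau+z\partial_z)(|\theta|^2+F)-\big[G(|\theta|^2+|\zeta|^2+2F)\big]_z=\frac Gz\Big(2|\theta+\zeta|^2+6A\ln N\Big)\ge0 .$$

Average this in $\tau$ and integrate from the center, where $\theta=\zeta=0$ and $F=-2$. Since $F\ge-3\ln3>-4$, we obtain
$$\big\langle(G-z)|\theta|^2+G|\zeta|^2+(2G-z)F(N)\big\rangle\le4z. \tag{22}$$

At $z=z_*$ we have $G\ge1/11>z_*$ by (13), so the first two terms are nonnegative. Also $F(11)=8-3\ln11>0.8$. By (21), the left side of (22) is at least $1.6/11-o(1)$, whereas the right side is $4.4\,\epsilon=o(1)$. This is a contradiction when $\Delta$ is below a universal constant.

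Finally, Theorem 1 gives $k^2/(1-k^2)<1$ for small $\Delta$, so $C^2$ solutions are among those excluded. This proves Theorem 2.

### E. Solutions that attain the bounds

For Theorem 3 we use the ansatz of Hirschmann and Eardley [14]. The metric functions are independent of $\tau$, and $\phi=e^{i\omega\tau}\psi$ is complex, with $\omega=2\pi/\Delta$. We drop the phase factor from $h$, $\theta$ and $\Xi$.

The equations are invariant under a common rescaling of $z$, $G$ and $\Gamma$. We may therefore normalize at the center first. Calling the radial variable $x$, we have
$$(G-x)h'=i\omega h-G'\theta,\qquad x\psi'=\theta=h-\psi,\qquad x\Gamma'=\Gamma|\theta|^2,\qquad xG'=\Gamma-G .$$
At $x=0$ take $\Gamma=G=1$ and $h=\psi=b$, where $b=\Lambda^{-1/4}$. Written as $x\mathbf y'=\Phi(x,\mathbf y)$, this analytic system has Jacobian eigenvalues $0$ and $-1$ at the initial point. Neither is a positive integer, so the Briot–Bouquet theorem gives a convergent power series solution.

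*Existence up to the cone.* While $G>x$, the first two equations show that the larger of $|h|$ and $|\psi|$ cannot increase. Thus $|\theta|\le2b$, and (2) gives
$$A(x)\le\sup_{[0,x]}|\theta|^2\le4b^2 .$$
Since $x(\ln G)'=A$, the solution extends to a first point $x_H>1$ at which $G=x$.

The functions $\psi$, $\Gamma$ and $G'$ are Lipschitz up to $x_H$. Put $k^2=G'(x_H)=A(x_H)$, which is positive because $\theta\not\equiv0$, and put $\nu=k^2/(1-k^2)<1$. The difference $d=h-k^2\psi(x_H)/(k^2-i\omega)$ satisfies
$$(G-x)\,d'=(i\omega-G')\,d+O(x_H-x),\qquad \frac{G'}{G-x}=\frac{\nu}{x_H-x}+O(1).$$
Here the constants may depend on the solution. It follows that $|d|=O((x_H-x)^\nu)$. Dividing $x$, $G$ and $\Gamma$ by $x_H$ gives an echoing solution of regularity $\nu$.

*The value of $k$.* Define $U=G\psi+\Xi$ and $V=(G-x)h$, where $\Xi=(G-x)\theta-i\omega x\psi$. Both equal $b$ at the center, and
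$$U'=G'\psi,\qquad V'=(i\omega-1)h+G'\psi,\qquad (i\omega-1)\,x\psi=V-U. \tag{23}$$
With $S=\int_0^xG'|\psi|\,dy$, these imply $|U-b|\le S$ and $|V|\le b+S$.

For $x\le1/\omega$ we have $G-x\ge G/2$ and $|\theta|\le(x/2)\sup|h'|$. The equation for $h$ then gives $\sup|h'|\le2\omega b+4b^2\sup|h'|$. Hence $|\theta|\le2b\omega x$, so that $\ln\Gamma\le2b^2$ and $S\le Cb^3$ in this range.

For $x\ge1/\omega$ we have $G\le2(\omega x)^{4b^2}$. As long as $S\le b$, equation (23) gives $|\psi|\le4b/(\omega x)$. Integrating $G'|\psi|\le4b^2G|\psi|/x$ shows that $S\le Cb^3$ all the way to $x_H$. Since $V(x_H)=0$, equations (4) and (23) give
$$k^2=\omega^2|\psi(x_H)|^2=(1+o(1))\,\frac{b^2}{x_H^2}. \tag{24}$$

On $1/\omega\le x\le b$ we have $G-x\ge(1-b)G$, and therefore
$$|G\theta|\le b(1+Cb)+8b\,(\omega x)^{4b^2-1}.$$
Integrating $(\Gamma^2)'=2N^2|G\theta|^2/x$ gives
$$G(b)^2\le\Gamma(b)^2\le C+2(1+Cb)\,b^2\ln\omega .$$
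Finally, $x_H=G(x_H)\le G(b)\,(x_H/b)^{4b^2}$. Because $b^2\Lambda\to\infty$ and $b^2\ln\Lambda\to0$, this yields $x_H^2\le(2+o(1))\,b^2\Lambda$.

By (24), $k^2\ge(1-o(1))/(2\Lambda)$. Theorem 1 supplies the opposite inequality, which proves Theorem 3.

## IV. Discussion

Price and Pullin linked the period to the strength of gravity through the approximate relation $a^2-1=(\Delta/2\pi)^2$, obtained in the oscillatory region of Choptuik's solution. Theorem 1 gives a rigorous link of this kind, on the light cone and for every echoing solution of short period. The sharp dependence there is logarithmic.

The logarithm has a simple interpretation. Rapid waves act like two crossing streams of null dust, whose static solutions have singular centers [15]. Equation (10) forces $\Gamma^2$ to grow by about $2k^2$ for each $e$-fold of the wave zone. There are about $\Lambda$ such $e$-folds, and the total growth cannot exceed $N_H^2\approx1$.

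Theorem 2 turns this link into a restriction on the period itself. It shows, for instance, that smooth solutions of the Hirschmann–Eardley form have $|\omega|\le2\pi/\Delta_0$. Its main hypotheses cannot be dropped. Theorem 3 provides arbitrarily short periods at lower regularity. Periodicity of $\phi$ itself, and not only of its gradient, is also needed. The collapsing flat Friedmann solution, in which $\phi$ grows linearly with $\tau$, is smooth and self-similar under every rescaling.

We have proved only the lower half of the statement that $\Delta$ is of order unity. The constant $\Delta_0$ could be extracted from the estimates above, but we have not evaluated it, and the value obtained in this way would be far below $3.44$. We have no upper bound on the minimal period. The bounds hold for a single real field, but we have shown that the coefficient $1/2$ is optimal only when two or more fields are present. An order-unity value of $\Delta_0$ would require versions of (12) and (16) that remain accurate when $k$ is not small.

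## References

[1] M. W. Choptuik, Phys. Rev. Lett. **70**, 9 (1993).

[2] R. H. Price and J. Pullin, Phys. Rev. D **54**, 3792 (1996); gr-qc/9601009.

[3] C. Gundlach, Phys. Rev. Lett. **75**, 3214 (1995); Phys. Rev. D **55**, 695 (1997).

[4] J. M. Martín-García and C. Gundlach, Phys. Rev. D **68**, 024011 (2003).

[5] M. Reiterer and E. Trubowitz, Commun. Math. Phys. **368**, 143 (2019).

[6] A. V. Frolov, gr-qc/9908046.

[7] C. Ecker, F. Ecker and D. Grumiller, Phys. Rev. Lett. **136**, 191401 (2026); arXiv:2611.07007.

[8] S. Cicortas and C. Kehle, arXiv:2412.09540.

[9] D. Christodoulou, Commun. Pure Appl. Math. **46**, 1131 (1993).

[10] D. Christodoulou, Commun. Math. Phys. **105**, 337 (1986).

[11] D. Christodoulou, Ann. Math. **140**, 607 (1994).

[12] D. Christodoulou, Commun. Math. Phys. **109**, 613 (1987).

[13] H. A. Buchdahl, Phys. Rev. **116**, 1027 (1959); H. Andréasson, J. Differential Equations **245**, 2243 (2008).

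[14] E. W. Hirschmann and D. M. Eardley, Phys. Rev. D **51**, 4198 (1995).

[15] L. Á. Gergely, Phys. Rev. D **58**, 084030 (1998).
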